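\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title{Terraces and Kink Fronts in the Modified KP Equation:\\
Resonant Structure at All Times and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A point of the totally non-negative Grassmannian $Gr(N,M)_{\geq0}$ and wave
numbers $0=c_1<\dots<c_M$ define a kink-soliton of the modified KP-(II)
equation. Chang observed that, as $t\to\pm\infty$, its soliton graph is the
superposition of the graphs of two Le-diagrams. We prove a superposition
principle for large-scale limits at arbitrary times and find the wave on each
edge. There is one kink front, and behind it lie terraces carrying bright and
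dark line solitons. We show that there are at most $3N(M-N)-2M+2$ terraces and
that the front has at most $2N(M-N)-M+1$ straight segments. Both bounds are
sharp. If $c_M<c_2+c_3$, the sharp bound for the front is $N(M-N)$. The fronts
given by Le-diagrams have at most $2\max(N,M-N)$ segments.

\medskip
Keywords: Modified KP Equation, Grassmannian, Kink-Soliton, Terrace, Matroid
\end{abstract}

\section{Introduction}
The line solitons of the KP-(II) equation form resonant webs, which are
classified by the totally non-negative Grassmannian \cite{bc,kw}. The modified
KP-(II) equation
\begin{equation}
-4v_t+v_{xxx}-6v^2v_x+6v_x\pa_x^{-1}v_y+3\pa_x^{-1}v_{yy}=0 \label{mkp}
\end{equation}
has kinks as well, so its patterns contain plateaus of different heights. We
describe these patterns and determine how complicated they can be.

Fix $1\leq N<M$ and wave numbers $0=c_1<c_2<\dots<c_M$. Throughout we make the
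usual assumption that the sums $c_a+c_b$, $a<b$, are distinct. Let $K$ be an
$N\times M$ matrix of rank $N$, with columns $k_1,\dots,k_M$, whose maximal
minors $\Delta_J$ are non-negative. Put
\[
\theta_j=c_jx+c_j^2y,\qquad
H_J=\prod_{i,j\in J,\ i<j}(c_j-c_i)\ \exp\sum_{j\in J}(\theta_j+c_j^3t).
\]
The Wronskian solutions of (\ref{mkp}) are \cite{hi,c1}
\begin{equation}
v=\pa_x\ln\frac{\tau^{(1)}}{\tau^{(0)}},\qquad
\tau^{(0)}=\sum_J\Delta_JH_J,\qquad
\tau^{(1)}=\sum_{J\not\ni1}\Delta_JH_J\prod_{j\in J}c_j . \label{sol}
\end{equation}
Constant phases are absorbed in the columns of $K$.

Chang \cite{c1} studied the Y-, O- and P-type interactions of these solutions.
In \cite{c2} he observed that, for fixed $K$ and $t\to\pm\infty$, the soliton
graph is the superposition of two Le-diagram graphs, one for $K$ and one for
$K$ without its first column. He illustrated this for $Gr(1,M)$ and for three
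cells of $Gr(2,4)$. Recently Han, Huang, Li and Zhang \cite{hhlz} extended the
solutions to a periodic background. They obtained local asymptotics in dominant
regions and along line solitons and kinks, and studied junctions for $Gr(1,3)$
and $Gr(2,3)$. We know of no earlier count of the terraces or of the segments
of the front for general $N$.

To treat all times together, let a length scale $L$ tend to infinity along a
sequence, and let $K$ and $t$ depend on $L$ in any way. After rescaling a row
of $K$ and passing to a subsequence, the limits
\[
p_J=\lim\frac1L\Big(\ln\Delta_J+t\sum_{j\in J}c_j^3\Big)\in[-\infty,\infty)
\]
exist. At the point $(Lx,Ly)$ the term of (\ref{sol}) with index $J$ has
exponential rate $F_J=p_J+\sum_{j\in J}\theta_j(x,y)$. Set
\[
f'=\max_{J\not\ni1}F_J,\qquad f''=\max_{J\ni1}F_J,\qquad f=\max(f',f'').
\]
We assume that $f'$ and $f''$ are finite, since otherwise the front has escaped
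to infinity on this scale. Let $G$ and $G'$ be the sets of points where $f$ and
$f'$, respectively, have more than one maximizer $J$. We call the pair $(G,G')$
a \emph{pattern}. For fixed $K$ and $t=\pm L$, these two graphs are the
asymptotic contour plots that Kodama and Williams \cite{kw} compute from
Le-diagrams. This is the case considered in \cite{c2}.

Theorem \ref{sup} below shows that every edge of $G\cup G'$ carries a wave. It
is a kink if the edge lies in one graph only, and a line soliton if it lies in
both. Away from the edges, $v$ tends to zero exactly on the right of a
polygonal curve $x=X(y)$, the \emph{front}. A \emph{segment} of the front is a
maximal straight piece. The kinks cut the region on the left of the front into
open connected pieces of constant height, the \emph{terraces}.

\begin{main}
Fix $N$, $M$ and the wave numbers.
\begin{enumerate}
\item[(a)] Every pattern has at most $3N(M-N)-2M+2$ terraces. Equality holds
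for every fixed totally positive $K$ as $t\to-\infty$.
\item[(b)] Let $\Sigma$ be the largest number of segments in the front of a
pattern. Let $\nu$ be the number of pairs $(a,j)$ with $2\leq a\leq N$,
$2\leq j-a\leq M-N$ and $c_j>c_{j-1}+c_a$. Then
\[
N(M-N)+\nu\ \leq\ \Sigma\ \leq\ 2N(M-N)-M+1 .
\]
If $c_j>c_{j-1}+c_{j-2}$ for $4\leq j\leq M$, then $\Sigma=2N(M-N)-M+1$.
If $c_M<c_2+c_3$, then $\Sigma=N(M-N)$.
\item[(c)] For fixed $K$, the front has at most $2(M-N)$ segments as
$t\to-\infty$ and at most $2N$ segments as $t\to+\infty$.
\end{enumerate}
\end{main}

For $M=2N$, for instance, a front can have $2N^2-2N+1$ segments at $t=0$,
whereas the Le-diagram graphs never show more than $2N$.

Section 2 establishes the resonant structure and the upper bounds. Section 3
gives the examples that prove the lower bounds, and Section 4 contains some
remarks.

\section{Resonant Structure}
We write $R+a$ or $Ra$ for $R\cup\{a\}$, and $[a,b]$, $(a,b)$, etc.\ for
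intervals of integers. The \emph{slope} of a line means $-dx/dy$. Thus, from
left to right, the edges below a vertex have increasing slopes and those above
it have decreasing slopes.

\subsection{The superposition principle}
By the Pl\"ucker relations, for $i\in I\setminus J$ there is $j\in J\setminus I$
with
\begin{equation}
F_I+F_J\leq F_{I-i+j}+F_{J-j+i}. \label{ex}
\end{equation}
In other words $p$ is a valuated matroid \cite{dw}. As in \cite{kw,sw},
positivity enters through the three-term relation
\begin{equation}
\Delta_{Rab}\Delta_{Ra'b'}=\Delta_{Raa'}\Delta_{Rbb'}+\Delta_{Rab'}\Delta_{Ra'b},
\qquad a<a'<b<b'. \label{pl}
\end{equation}

By (\ref{ex}), the sets with $p_J>-\infty$ are the bases of a matroid
$\mathcal M$, whose closure operator we denote by $\cl$. The maximizers of $f$
at a point are also the bases of a matroid, and so are those of $f'$. In
particular they are connected by single exchanges. The sets $Ra$ and $Rb$ can
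be tied only along a line of slope $c_a+c_b$, and these slopes are distinct.

It follows that $G\cup G'$ is a finite polygonal graph without horizontal
edges. On an open edge each of $f$, $f'$ has at most two maximizers. Each edge
has a \emph{type} $[a,b]$, $a<b$: crossing it from left to right replaces $a$
by $b$ in the maximizer of $f$, of $f'$, or of both. The components of the
complement are convex, and we call them \emph{cells}.

\begin{theorem}\label{sup}
Put $V(x,y)=v(Lx,Ly,t)$. Let $\approx$ denote equality up to
$O(e^{-\kappa L})$, for some $\kappa>0$, uniformly near the point considered.
\begin{enumerate}
\item[(a)] If $I$ and $T$ maximize $f$ and $f'$ on a cell, then $T+1=I+j$ for
an index $j$, the \emph{level} of the cell. On the cell, $V\approx c_j$.
\item[(b)] There is a polygonal curve $x=X(y)$, $y\in\mathbb R$, made of edges
of $G$ of types $[1,j]$, such that a cell has level $1$ if and only if it lies
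on the right of the curve.
\item[(c)] An edge of type $[a,b]$ lying in only one graph separates the levels
$a$ and $b$. It carries the kink
\[
V\approx\frac{c_a+c_b}2\pm\frac{c_b-c_a}2\tanh\frac\eta2 ,
\]
with the plus sign for $G'$ and the minus sign for $G$. Here
$\eta=L(\theta_b-\theta_a)+\eta_L$, where $\eta_L$ is a constant and the line
$\eta=0$ tends to that of the edge.
\item[(d)] An edge of type $[a,b]$ lying in both graphs has the same level $j$
on its two sides, and $j\notin[a,b]$. It carries the line soliton
\[
V\approx c_j+\frac{c_b-c_a}2\Big(\tanh\frac{\eta+\ln\rho}2-\tanh\frac\eta2\Big),
\qquad \rho=\frac{c_b-c_j}{c_a-c_j}.
\]
This soliton is bright if $j<a$ and dark if $j>b$. Its amplitude is
$\big(\sqrt{|c_b-c_j|}-\sqrt{|c_a-c_j|}\big)^2>0$.
\end{enumerate}
\end{theorem}

The case $j=1$ of (d), and the amplitudes for the O- and P-type examples,
appear in \cite{c1}. The nesting in (a) is a familiar feature of valuated flag
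matroids \cite{bez}.

\begin{proof}
Each $\pa_x\ln\tau^{(n)}$ is a weighted mean of the numbers $\sum_{j\in J}c_j$.
Hence the terms that are not maximal at a point can be dropped near it, with an
exponentially small error.

Let $T$ be the unique maximizer of $f'$ at a point, and let $I$ maximize $f''$.
Apply (\ref{ex}) to $I$ and $T$ with $i=1$. Since $F_{T-j+1}\leq F_I$, we get
$F_{I-1+j}\geq F_T$, so $T=I-1+j$ with $j\geq2$. This proves (a) where
$f''>f'$. Where $f'>f''$ the maximizer of $f$ is $T$ and the level is $1$.

The same argument shows that each linear piece of $f'-f''$ has gradient
$(c_j,c_j^2)$ for some $j\geq2$. So the zero set of $f'-f''$ is a polygonal
graph over the $y$-axis. Crossing it removes $1$ from the maximizer of $f$,
which gives (b).

In (c), one of the sets $I\subset T+1$ is fixed while the other exchanges $a$
for $b$. Hence the two levels are $a$ and $b$. One $\tau$-function retains one
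term and the other retains two, and this gives the formula.

In (d), both sets exchange $a$ for $b$, so the level $j$ is unchanged and
differs from $a$ and $b$. Each $\tau$-function retains two terms. The formula
holds with $\rho$ replaced by $\rho_L$, the ratio of the $b$-term to the
$a$-term in $\tau^{(1)}$ divided by the same ratio in $\tau^{(0)}$. If $j=1$,
then $\rho_L=c_b/c_a=\rho$. If $j\geq2$, the maximizers are $R1a$, $R1b$ for
$f$ and $Rja$, $Rjb$ for $f'$, and (\ref{sol}) gives
\[
\rho_L=\frac{\Delta_{R1a}\Delta_{Rjb}}{\Delta_{R1b}\Delta_{Rja}}\cdot
\frac{|c_b-c_j|}{|c_a-c_j|}.
\]
We have $F_{R1j}<f$ and $F_{Rab}<f'$. So $\Delta_{R1j}\Delta_{Rab}$ is
exponentially smaller than the two products in this formula, and it cannot be
the left-hand side of (\ref{pl}). Therefore $j\notin[a,b]$, and (\ref{pl})
gives $\rho_L\approx\rho$. The extreme deviation from $c_j$ is
$(c_b-c_a)(\sqrt\rho-1)/(\sqrt\rho+1)$, which yields the last two assertions.
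\end{proof}

\subsection{Resonant vertices}
Multiplying the columns $k_j$ by $e^{L\xi_j}$ replaces $p_J$ by
$p_J+\sum_{j\in J}\xi_j$. We call this a \emph{phase shift}. Under a small
phase shift, a compact piece of an open edge moves parallel to itself and keeps
its maximizers. If it lies in both graphs, it moves by the same amount in both.

At a point $P$, let $E(P)\subset\mathbb R^M$ be spanned by the differences of
the indicator vectors of two maximizers of $f$, and of two maximizers of $f'$.
A pattern is \emph{generic} if $\dim E(P)\leq2$ for all $P$. Three independent
differences have a nonzero linear combination orthogonal to $(c_j)$ and
$(c_j^2)$. The corresponding three ties therefore confine $\xi$ to a
hyperplane. So all phase shifts outside finitely many hyperplanes give generic
patterns.

Let $a<b<d$. Following \cite{kw}, a vertex of $G$ or $G'$ is \emph{white} if
its maximizers are $Ra$, $Rb$, $Rd$, and \emph{black} if they are $Rab$, $Rad$,
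$Rbd$. The function $c\mapsto cx+c^2y$ is concave for $y<0$ and convex for
$y>0$. Hence a white vertex has the edges $[a,b]$, $[b,d]$ below it and $[a,d]$
above it. At a black vertex these positions are reversed.

\begin{lemma}\label{types}
Every vertex of a generic pattern is of one of the following kinds.
\begin{itemize}
\item[(X)] Two straight lines with four distinct indices cross, and at most one
is a kink. If both lie in $G$, or both in $G'$, their types are nested or
disjoint intervals.
\item[(Y)] Three line solitons meet at a white or black vertex of both graphs.
\item[(A--E)] The vertex appears in the table. The last two columns list the
levels from left to right, a comma denoting a kink and $\sim$ a line soliton.
\end{itemize}
\[
\begin{array}{c|c|c|l|l}
 & G & G' & \text{below} & \text{above}\\ \hline
\mathrm A & \text{absent} & \text{white} & a,\ b,\ d & a,\ d\\
\mathrm B & \text{black} & \text{absent} & d,\ a & d,\ b,\ a\\
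\mathrm C & \text{white} & \text{black} & b,\ a,\ d,\ b & b,\ d,\ a,\ b\\
\mathrm D & \text{white} & \text{line }[a,b] & d\sim d,\ b & d,\ a,\ b\\
\mathrm D & \text{white} & \text{line }[b,d] & b,\ a\sim a & b,\ d,\ a\\
\mathrm E & \text{line }[a,b] & \text{black} & b,\ a,\ d & b,\ d\sim d\\
\mathrm E & \text{line }[b,d] & \text{black} & a,\ d,\ b & a\sim a,\ b
\end{array}
\]
\end{lemma}

\begin{proof}
Two straight kinks cannot cross. By Theorem \ref{sup}(c), the level in each of
the four angles would be an endpoint of both types, so the four levels would be
equal.

At a vertex, $E(P)$ is spanned by two single exchanges. Suppose first that
these are $a\leftrightarrow b$ and $a'\leftrightarrow b'$, with four distinct
indices. If both occur in the same graph, then by (\ref{ex}) its maximizers are
$Raa'$, $Rab'$, $Ra'b$, $Rbb'$. So each graph is locally a union of full lines.
If moreover $a<a'<b<b'$, then (\ref{pl}) would make $Rab$ and $Ra'b'$
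maximizers too. This proves (X).

Otherwise only three indices $a<b<d$ vary near $P$. Let $I$ contain $s$ of
them. Then $T+1$ contains $s$ or $s+1$. In the first case the level is constant
and we have (Y). In the second case $s=0$ gives A and $s=2$ gives B.

Let $s=1$. If one graph were absent, the inclusion $I\subset T+1$ would leave
at most two maximizers for the other, and $\dim E(P)$ would be at most $1$. So
$G$ is a line or a white vertex, and $G'$ is a line or a black vertex. They are
not both lines, since kinks do not cross. If one is a line, it overlaps an edge
of the other in a soliton whose level is the third index. By Theorem
\ref{sup}(d) the line is not of type $[a,d]$. This leaves C, D and E. In each
row the levels are read off as $(T+1)\setminus I$.
\end{proof}

We shall use a standard property of the greedy algorithm \cite{ox}: a basis of
maximal weight contains a spanning subset of the elements whose weight exceeds
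any given number. Part (a) of the next lemma is the rank argument of Biondini
and Chakravarty \cite{bc}.

\begin{lemma}\label{count}
(a) If $G$ has a downward ray of type $[a,b]$, then $a,b\notin\cl(a,b)$ and
$\cl[a,b)=\cl(a,b]$. If it has an upward ray of type $[a,b]$, then
$a\in\cl(O+b)\setminus\cl(O)$, where $O=[1,M]\setminus[a,b]$.

(b) In a generic pattern, $G$ has at most $N(M-N-1)$ white vertices and
$(N-1)(M-N)$ black vertices. The graph $G'$ has at most $(N-1)(M-N-1)$ black
vertices.
\end{lemma}

\begin{proof}
(a) Letting $y\to-\infty$ along a downward ray shows that its maximizers $Ra$
and $Rb$ are bases of $\mathcal M$ of maximal weight for the weights
$c_i(c_a+c_b-c_i)$. The indices in $(a,b)$ are heavier than $a$ and $b$, and
those in $O$ are lighter. For an upward ray the weights change sign. The greedy
property gives both assertions.

(b) For a downward ray, $b$ is one of the $M-N$ indices that lie in the closure
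of the preceding ones, and $b$ determines $a$. For an upward ray, $a$ is one of
the other $N$ indices, and $a$ determines $b$. No type occurs twice in the same
direction. Indeed, all rays between two such rays would have the same slope,
and two consecutive edges cannot both replace $a$ by $b$. So $G$ has at most
$M-N$ downward rays and $N$ upward rays.

For an edge of $G$ between $Ra$ and $Rb$, put
\[
w=|(a,b)\cap R|\leq N-1,\qquad h=|(a,b)\setminus R|\leq M-N-1 .
\]
Sum these numbers over the edges meeting a horizontal line, and move the line
upward. At a crossing neither sum changes, by (X). At a black vertex $\sum w$
drops by one and $\sum h$ is unchanged. At a white vertex $\sum h$ grows by one
and $\sum w$ is unchanged. Since $\sum w\leq(N-1)(M-N)$ at the start and
$\sum h\leq N(M-N-1)$ at the end, the bounds for $G$ follow. The same proof
applies to $G'$, with the $M-1$ indices $2,\dots,M$.
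\end{proof}

\subsection{The front}
\begin{theorem}\label{front}
The front of any pattern has at most $2N(M-N)-M+1$ segments. If $c_M<c_2+c_3$,
it has at most $N(M-N)$.
\end{theorem}

\begin{proof}
A piece of each segment survives a small phase shift, so we may assume that the
pattern is generic. Every corner of the front is then a white or black vertex
of $G$. By Lemma \ref{count} there are at most $2N(M-N)-M$ of these.

Now let $c_M<c_2+c_3$. On an edge $[1,j]$ of the front, let $T$ be the
maximizer of $f$ on its right, and put
\[
\Phi=\sum_{i\in T}i+\#\{i\in T: i>j\}.
\]
We follow $\Phi$ upward along the front.
\begin{itemize}
\item At a white vertex, $j$ is replaced by some $j'>j$, both in the type and
in $T$. The first term grows by $j'-j$ and the second drops by at most
$j'-j-1$.
\item At a black vertex, $T$ is unchanged and $j$ is replaced by a smaller
element of $T$. The second term grows.
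\item Suppose that an edge $[a,b]$ crosses the front. Along the front,
$d(\theta_b-\theta_a)/dy=(c_b-c_a)(c_a+c_b-c_j)$. This is positive because
$a\geq2$. So $a$ is replaced by $b$ in $T$, and $\Phi$ grows.
\end{itemize}
Since $j\in T\subset[2,M]$, the integer $\Phi$ stays in an interval of length
$N(M-1-N)+N-1$. Hence there are at most $N(M-N)-1$ corners.
\end{proof}

\subsection{The terraces}
Two terraces may touch at a point, so a perturbation could conceivably join
them. For this reason the next proof needs more than a count of generic
vertices.

\begin{theorem}\label{terr}
Any pattern has at most $3N(M-N)-2M+2$ terraces.
\end{theorem}

\begin{proof}
\emph{Step 1. Only one terrace is unbounded below.}
Let $[1,b]$ be the type of the lowest segment of the front. By Lemma
\ref{count}(a), $1\in\cl[2,b]\setminus\cl[2,b)$. A cell of level $j\geq2$ that
is unbounded below contains a downward ray of some slope $s\leq c_b$. Its sets
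$I=T-j+1$ and $T$ are bases of maximal weight, in $\mathcal M$ and
$\mathcal M\setminus1$ respectively, for the weights $c_i(s-c_i)$.

The indices in $[2,b)$ are heavier than $b$, and those above $b$ are lighter.
So $T\cap[2,b]$ spans $1$. The unique circuit in $T+1$ therefore lies in
$[1,b]$ and contains $b$. By the maximality of $I$, the index $j$ is the
lightest element of $T$ in this circuit. Thus $j=b$, and a sufficiently low
horizontal line meets only one terrace.

The closure of any other terrace has a lowest point, which is a vertex. There
the terrace contains an \emph{upper sector}, that is, an angle between two
consecutive kinks leaving the vertex upward. It remains to count upper sectors.

\emph{Step 2. Reduction to generic vertices.}
Choose $\xi$ so that the phase shift $\varepsilon\xi$ gives a generic pattern
for all small $\varepsilon>0$. For a vertex $P$ of the original pattern, form
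$\Pi_P$ by maximizing $\sum_{i\in J}(\theta_i+\xi_i)$ over the maximizers of
$f$ at $P$, and over those of $f'$. On a small disc about $P$, the shifted
pattern is $P+\varepsilon\Pi_P$. So Theorem \ref{sup}(c),(d) and Lemma
\ref{types} apply to $\Pi_P$. Its vertices are vertices of the shifted pattern,
and different points $P$ give different ones. Its unbounded edges correspond to
the edges at $P$, with the same maximizers.

The kinks of $\Pi_P$ cut each horizontal line into intervals. Following one
interval as $y$ varies, we obtain a \emph{strip}. At a vertex in the table, the
two outer strips continue, the inner ones below end, and the inner ones above
begin. Each upper sector at $P$ gives its own strip, bounded on both sides and
extending to $y=+\infty$.

\emph{Claim.} Such a strip either begins at a vertex of kind B, C or D, or
contains the new soliton at a vertex of kind E.

A vertex of kind C accounts in this way for at most two strips, and one of kind
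B, D or E for at most one. By the table, the number of upper sectors is then at
most the number of white and black vertices of $G$ plus the number of black
vertices of $G'$, counted in the shifted pattern. By Lemma \ref{count} this is
at most
\[
N(M-N-1)+(N-1)(M-N)+(N-1)(M-N-1)=3N(M-N)-2M+1 .
\]
With Step 1, the theorem follows.

\emph{Step 3. Proof of the claim.}
Suppose that it fails, so that the strip exists for all $y$. Let $j$ be its
level, and let $\ell(y)$ and $r(y)$ be the levels of its left and right
neighbours. Its sides have slopes $c_j+c_\ell$ and $c_j+c_r$. Hence $\ell<r$
for $y\ll0$ and $\ell>r$ for $y\gg0$.

To a soliton of type $[a,b]$ attach the non-decreasing map
\[
\phi_{ab}(i)=\begin{cases} b,& i\in[a,b],\\ i,& i\notin[a,b].\end{cases}
\]
Apply to $\ell$ the maps of the solitons that lie in the strip at height $y$,
taken from left to right. Call the result $\hat\ell(y)$; clearly
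$\hat\ell\geq\ell$. We show that $\hat\ell<r$ for all $y$, which is a
contradiction for $y\gg0$.

For $y\ll0$, each soliton in the strip satisfies
$c_j+c_\ell<c_a+c_b<c_j+c_r$ and $j\notin[a,b]$. Thus $b<j$ implies $a>\ell$,
and $a>j$ implies $b<r$. If $\ell<j$, no type contains $\ell$, so
$\hat\ell=\ell<r$. If $\ell>j$, only solitons with $a>j$ act, and again
$\hat\ell<r$.

By Lemma \ref{types}, only the following changes occur as $y$ increases. Each
preserves the inequality $\hat\ell<r$.
\begin{itemize}
\item The level $\ell$ decreases or $r$ increases, and the solitons are
unchanged. This covers every outer strip in the table that is not marked with
$\sim$.
\item Two solitons cross. Their types are nested or disjoint, so their maps
commute.
\item Three solitons meet. At a white vertex,
$\phi_{bd}\circ\phi_{ab}$ is replaced by the equal map $\phi_{ad}$. At a black
vertex, $\phi_{ad}$ is replaced by $\phi_{ab}\circ\phi_{bd}\leq\phi_{ad}$.
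\item A soliton $[a,b]$ crosses a side of the strip. By Theorem \ref{sup}(d),
$[a,b]$ does not contain the neighbouring level. On the left this gives
$\phi_{ab}(\ell)=\ell$. On the right, $\phi_{ab}(i)<r$ is equivalent to $i<r$.
\item A soliton ends at a vertex of kind D. On the left side it has type
$[b,d]$, and $\ell$ changes from $b$ to $d=\phi_{bd}(b)$. On the right side it
has type $[a,b]$, and $r$ changes from $b$ to $a$. Here $\phi_{ab}(i)<b$ is
equivalent to $i<a$. \qedhere
\end{itemize}
\end{proof}

\subsection{The limits $t\to\pm\infty$}
Let $K$ be fixed, with $k_1\neq0$ in the span of the other columns. This holds
for the irreducible matrices of \cite{c2}. Call a set $C\subset[2,M]$
\emph{spanning} if its columns span $k_1$, and \emph{blocking} if
$[2,M]\setminus C$ is not spanning. The following formula for the front proves
part (c) of the Main Theorem.

\begin{proposition}\label{le}
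Let $[a_1,b_1],\dots,[a_r,b_r]$ be the minimal spanning intervals, in increasing
order. Then $r\leq M-N$, and as $t\to-\infty$ the segments of the front, from
bottom to top, have the types
\[
[1,b_1],\ [1,a_1],\ [1,b_2],\ [1,a_2],\ \dots,\ [1,b_r],\ [1,a_r],
\]
where equal neighbours form one segment. As $t\to+\infty$, the same list for
the minimal blocking intervals gives the segments from top to bottom, and
$r\leq N$.
\end{proposition}

\begin{proof}
For $t=\pm L$, the index $i$ has weight $c_i(x-x_i)$, where
$x_i=-c_iy\mp c_i^2$. The index $1$ has weight zero. By the greedy algorithm,
the level at a general point is $1$ exactly when $\{i\geq2:x>x_i\}$ is
spanning. Hence
\[
X(y)=\min_{C\text{ spanning}}\ \max_{i\in C}x_i
=\max_{C\text{ blocking}}\ \min_{i\in C}x_i .
\]
For $t=-L$ we have $x_i=(c_i-y/2)^2-y^2/4$. The first inner maximum is attained
at an end of $C$, so only minimal spanning intervals matter. As $y$ increases,
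the maximum over the $m$-th interval passes from $b_m$ to $a_m$ at
$y=c_{a_m}+c_{b_m}$. The minimum passes to the next interval at
$y=c_{a_m}+c_{b_{m+1}}$. This gives the list. For $t=L$ we have
$x_i=y^2/4-(c_i+y/2)^2$, and the second formula is treated in the same way with
$y$ reversed.

If $[a,b]$ is a minimal spanning interval, then $k_b$ lies in the span of
$k_1,k_a,\dots,k_{b-1}$. Only $M-N$ columns depend on earlier ones. If $[a,b]$
is a minimal blocking interval, then $k_b$ is not in the span of
$k_{b+1},\dots,k_M$. Only $N$ columns have this property. Distinct minimal
intervals have distinct right ends, so the bounds on $r$ follow.
\end{proof}

\section{Examples}
The first two examples complete the proof of the Main Theorem. The third is the
smallest case in which the wave numbers matter.

\subsection{The largest number of terraces}
Let $K$ be fixed and totally positive, and let $t=-L$. The index $i$ has weight
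$q(c_i)$, where $q(c)=-c^3+yc^2+xc$. A point has level $j\geq2$ when $j$ has the
$(N+1)$-st largest weight and $1$ is among the $N$ heavier indices.

Record this as a word of length $M$, with $*$ in position $j$, $+$ at the
heavier indices and $-$ at the lighter ones. The first letter is $+$. Each word
that occurs defines an open convex polygon. Across a side of the polygon some
$q(c_i)$ passes $q(c_j)$, and the level becomes $i$. So the terraces correspond
exactly to the words that occur.

The polynomial $q-q(c_j)$ is an arbitrary cubic with leading coefficient $-1$
and a root at $c_j$. After deleting $*$, there are two possibilities.
\begin{itemize}
\item The word is $+^\alpha-^\beta+^\gamma-^\delta$ with
$\alpha,\beta,\gamma\geq1$, $\alpha+\gamma=N$ and $\beta+\delta=M-N-1$. There
are $(N-1)(M-N-1)$ such words. The cubic has one root after each of the first
three blocks, and $*$ can occupy exactly these three places.
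\item The word is $+^N-^{M-N-1}$. Using a multiple root at $c_j$, we can put
$*$ in any of the $M-1$ places other than the first.
\end{itemize}
The total is $3(N-1)(M-N-1)+M-1=3N(M-N)-2M+2$. With Theorem \ref{terr}, this
proves part (a).

\subsection{The longest fronts}
Take $t=0$. We build $K$ by the standard column operations that preserve total
non-negativity (cf.\ \cite{po}). Start from the $N\times N$ identity matrix
followed by $M-N$ zero columns. For $n=N+1,\dots,M$ in turn:
\begin{enumerate}
\item[(i)] set $k_n=(-1)^{N-1}\delta k_1$;
\item[(ii)] for $j=n,n-1,\dots,n-N+2$, replace $k_j$ by $k_j+\delta k_{j-1}$.
\end{enumerate}
Each of these $N(M-N)$ steps has its own $\delta=e^{-\lambda L}$, where
$\lambda$ is chosen sufficiently large in terms of the earlier steps.

Step (i) creates the minors $\Delta_J=\delta\Delta_{J-n+1}$ for $n\in J$,
$1\notin J$. Step (ii) adds $\delta\Delta_{J-j+(j-1)}$ to $\Delta_J$ for
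$j\in J$, $j-1\notin J$. All other minors are unchanged.

Put $C_j=\{1\}\cup[j,n]$. Say that $K$ is in \emph{state} $(n,j)$ if
$\Delta_J>0$ exactly for the sets $J\subset[1,n]$ that do not contain $C_j$. By
induction, step (i) produces the state $(n,n)$, and step (ii) leads from
$(n,j)$ to $(n,j-1)$. In the state $(n,n-N+1)$ all minors of the first $n$
columns are positive. In particular the final matrix is totally positive.

In the state $(n,j)$ the set $C_j$ is a circuit. By Lemma \ref{count}(a), the
highest segment of the front has type $[1,j]$. So every step after the first
changes the type of the highest segment. For large $\lambda$, such a step
leaves the pattern unchanged on any prescribed bounded set. We choose this set
to contain a piece of every existing segment. Then each step adds at least one
segment, and $\Sigma\geq N(M-N)$.

Now consider the step from $(n,j)$ to $(n,j-1)$, and put $a=j-(n-N)\in[2,N]$.
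Suppose that $j-a\geq2$ and $c_j>c_{j-1}+c_a$. There are exactly $\nu$ such
steps. We show that each also creates a segment of type $[1,a]$.

Divide $x$, $y$ and the $p_J$ by $\lambda$, and let $\lambda\to\infty$. The
rescaled $p_J$ tends to $0$ for the old bases. It tends to $-1$ for the new
bases, which are those with $C_j\subset J\subset[1,n]$ and $j-1\notin J$.
Choose $s$ with $c_a+c_{j-1}<s<c_j$, and consider the point
\[
y=\frac1{c_a(s-c_a)}>0,\qquad x=-sy .
\]
There $\theta_i=yc_i(c_i-s)$ and
$\theta_i-\theta_a=y(c_i-c_a)(c_i+c_a-s)$. Consequently $\theta_1=0$,
$\theta_a=-1$, and
\[
\theta_i>0\ \ (i\geq j),\qquad -1<\theta_i<0\ \ (1<i<a),\qquad
\theta_i<-1\ \ (a<i<j).
\]
So $I=[1,a-1]\cup[j,n]$ consists of the $N$ heaviest indices in $[1,n]$, and
$a$ comes next. Thus $I$ is the unique best new basis. An old basis omits an
element of $C_j$, and the lightest element of $C_j$ is $1$. So $I-1+a$ is the
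unique best old basis. These two are tied because $\theta_a=-1$.

The point therefore lies on an edge of type $[1,a]$, and this edge persists for
large $\lambda$. In the original coordinates it has height of order $\lambda$,
so it lies above the preserved pieces of the old segments. Since $a\neq j,j-1$,
the step adds at least two segments. This proves $\Sigma\geq N(M-N)+\nu$.

If $c_j>c_{j-1}+c_{j-2}$ for all $j\geq4$, then $\nu=(N-1)(M-N-1)$, and the
lower bound equals $2N(M-N)-M+1$. With Theorem \ref{front}, this proves part
(b).

\subsection{The T-type solution}
For $Gr(2,4)$ the Main Theorem gives $\Sigma=4$ if $c_4<c_2+c_3$ and $\Sigma=5$
if $c_4>c_2+c_3$. Take the wave numbers $(0,1,2,7/2)$ used in \cite{c2}. For a
fixed totally positive $K$, Proposition \ref{le} gives, from bottom to top,
\[
[1,3],[1,2],[1,4],[1,3]\ \ (t\to-\infty),\qquad
[1,3],[1,4],[1,2],[1,3]\ \ (t\to+\infty).
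\]
Now take $t=0$ and
\[
K=\begin{pmatrix}1&0&-e^{-L}&-1\\0&1&1&e^{-L}\end{pmatrix}.
\]
Then $p_{14}=p_{23}=-1$ and the other $p_J$ vanish, so
\[
f''=\max(\theta_2,\theta_3,\theta_4-1),\qquad
f'=\max(\theta_2+\theta_3-1,\theta_2+\theta_4,\theta_3+\theta_4).
\]
Solving $f'=f''$, we find that $X$ is odd and
\[
X(y)=\begin{cases}
-\frac72y,& 0\leq y\leq\frac25,\\[2pt]
-1-y,& \frac25\leq y\leq\frac12,\\[2pt]
-\frac12-2y,& y\geq\frac12 .
\end{cases}
\]
This front has the five segments $[1,3],[1,2],[1,4],[1,2],[1,3]$. An edge
$[2,3]$ of $G$ leaves the front at its lowest corner, crosses it at the origin,
and rejoins it at its highest corner.

\section{Concluding Remarks}
The superposition observed in \cite{c2} holds for large-scale patterns at all
times, and no edge is lost by cancellation. The Le-diagram limit $t\to-\infty$
already has the largest possible number of terraces. In general it is far from
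having the longest front. When the upper bound in part (b) is attained by a
generic pattern, the front passes through every white and black vertex of $G$.

We have not determined $\Sigma$ for all wave numbers between the two regimes of
part (b). The proof of Theorem \ref{front} shows that any excess over $N(M-N)$
comes from edges $[a,b]$ that cross a segment $[1,j]$ with $c_j>c_a+c_b$. It
would be interesting to find the exact dependence on these inequalities, and to
carry the bounds over to the periodic backgrounds of \cite{hhlz}.

\begin{thebibliography}{99}
\bibitem{bc} G. Biondini and S. Chakravarty, Soliton solutions of the
Kadomtsev--Petviashvili II equation, J. Math. Phys. 47 (2006), 033514.
\bibitem{bez} M. Brandt, C. Eur and L. Zhang, Tropical flag varieties,
arXiv:2005.13727.
\bibitem{c1} J.-H. Chang, Soliton interaction in the modified
Kadomtsev--Petviashvili-(II) equation, arXiv:1705.04827.
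\bibitem{c2} J.-H. Chang, The resonant structure of kink-solitons in the
modified KP equation, arXiv:1810.06962.
\bibitem{dw} A. Dress and W. Wenzel, Valuated matroids, Adv. Math. 93 (1992),
214--250.
\bibitem{hhlz} G. Han, S. Huang, C. Li and Y. Zhang, Grassmannian soliton
solutions of the modified KP equation on a periodic background,
arXiv:2612.40439.
\bibitem{hi} R. Hirota, The Direct Method in Soliton Theory, Cambridge Univ.
Press, 2004.
\bibitem{kw} Y. Kodama and L. Williams, KP solitons and total positivity for
the Grassmannian, Invent. Math. 198 (2014), 637--699.
\bibitem{ox} J. Oxley, Matroid Theory, 2nd ed., Oxford Univ. Press, 2011.
\bibitem{po} A. Postnikov, Total positivity, Grassmannians, and networks,
arXiv:math/0609764.
\bibitem{sw} D. Speyer and L. Williams, The positive Dressian equals the
positive tropical Grassmannian, arXiv:2003.10231.
\end{thebibliography}
\end{document}
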